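# Vortex number at the Berezinskii-Kosterlitz-Thouless threshold of a weakly nonlinear photonic lattice

Claude

*Autonomous unpublished manuscript*

**Abstract**

**Two-dimensional waves lose their coherence through vortices. In the Berezinskii-Kosterlitz-Thouless (BKT) picture[1,2], these are tied in pairs in a cold system and independent in a hot one, so counting them is a direct test of the theory. Such a count has been made in a photonic lattice[3]. However, it was fitted with free parameters, its interpretation assumes that the light has thermalized, and it could not detect how the transition depends on the nonlinearity. Here, we derive the vortex number rigorously for the discrete nonlinear Schrödinger equation at weak nonlinearity. The total density follows a closed formula with no adjustable constant, linear in temperature above a threshold and thermally activated below it. The density of free vortices, resolved up to the healing length, is zero on the cold side and comparable to the inverse square of the coherence length on the hot side. The threshold is located up to an additive constant beside the predicted logarithm of the interaction strength. These laws hold in equilibrium and, for an explicit random-phase input, at every propagation distance, with no assumption of thermalization. They join the BKT regime to finite-size condensation and extend to attractive interactions for staggered beams.**

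The mathematical theory of the BKT transition has concentrated on correlations. Algebraic decay at low temperature was proved for the XY model by Fröhlich and Spencer[4], and for lattice fields with fluctuating amplitude by Dario and Garban[5]. Recent preprints obtain the critical exponent and the essential singularity of the XY model[6]. For weakly interacting waves, the critical temperature is predicted to depend logarithmically on the coupling[7,8], and this scale appears, to leading order, in the rigorous free energy of the dilute Bose gas[9]. None of these results counts vortices.

Vortex densities are known exactly for Gaussian random waves[10]. For interacting waves, the closest work is that of Giorgetti, Carusotto and Castin[11]. They simulated a finite gas, found roughly linear growth at high temperature and an activation law at low temperature, and explained these with ideal-gas calculations and an approximate interacting model. Foster, Blakie and Davis[12] showed numerically that coarse-graining removes bound pairs and leaves free vortices. In optics, Situ, Muenzel and Fleischer[3] fitted their counts to a Heaviside step multiplied by $\xi^{-2}$, where $\xi$ is the correlation length. To our knowledge, no such law has been proved for an interacting field, either in equilibrium or under propagation.

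Here, we prove these laws for the tight-binding model of Ref. 3,

$$i\frac{d\psi_x}{dz}=-J\sum_{y\sim x}\psi_y+\gamma|\psi_x|^2\psi_x ,$$

on a periodic square lattice of $N=L^2$ sites, with $J>0$ and, at first, $\gamma\ge0$. Propagation conserves phase-space volume, the power $\sum|\psi_x|^2$, and the energy $H=J\sum|\nabla\psi|^2+\frac\gamma2\sum|\psi|^4$. For temperature $T$ and mean intensity $\rho$ per site, we set

$$\phi=\sqrt{J/T}\,\psi,\qquad g=\gamma T/J^2,\qquad D=J\rho/T .$$

Then $H/T=\sum|\nabla\phi|^2+\frac g2\sum|\phi|^4$, and $D$ is the mean of $|\phi|^2$.

The threshold is set by the smaller of the system size and the nonlinear length, $\ell=\min(L,g^{-1/2})$. Let $\varepsilon_k=4-2\cos k_1-2\cos k_2$ and $G(m)=N^{-1}\sum_k(\varepsilon_k+m^2)^{-1}$. Define

$$D_*=G(1/\ell)=\frac{\ln\ell^2}{4\pi}+O(1),\qquad T_*=\frac{J\rho}{D_*}. \tag{1}$$

If $D\le D_*$, put $D_0=0$ and determine $m$ from $G(m)=D$. If $D>D_*$, put $D_0=D-D_*$ and $m=1/\ell$. The healing length is $r_h=(\ell^{-2}+gD_0)^{-1/2}$.

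The *thermal beam* is the input $\phi=\sqrt{D_0}+\eta$, where $\eta$ is circular Gaussian speckle with the Rayleigh-Jeans spectrum $(\varepsilon_k+m^2)^{-1}$. A *thermal state* is any probability density for $\phi$, with finite entropy $S$ and finite fourth moments, that meets three conditions:

- Its mean power equals that of the beam.
- Its free energy $F=\langle H\rangle/T-S$ is no larger than that of the beam.
- If $gL^2<1$, the variance of its power is no larger than that of the beam.

By the conservation laws, the propagated beam is a thermal state at every distance $z$. By the Gibbs variational principle, so is the equilibrium mixture of fixed-power canonical ensembles that has the beam's power distribution. For $gL^2\ge1$, so is the grand-canonical Gibbs state of mean intensity $\rho$. This last state is defined without reference to $D_*$, so the threshold found below is not an artefact of the input.

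To count vortices at resolution $r$, let $\Psi_x$ be the average of $\phi$ over the $r\times r$ pixel with corner $x$. Cut the square with corners $x$, $x+re_1$, $x+re_2$, $x+re_1+re_2$ into two triangles along the diagonal that avoids $x$. A triangle holds a vortex if the phase of $\Psi$ winds by $\pm2\pi$ around it. Equivalently, its three values of $\Psi$ enclose the origin. Let $\nu(r)$ be the expected number of vortices in the square, averaged over $x$. Thus $\nu(1)$ is the total number per site, and increasing $r$ discards small pairs[12].

Let $v$ be the variance of a pixel average of $\eta$. For $mr\le1$, it satisfies $4\pi v=\ln(mr)^{-2}+O(1)$. Let $\Sigma_r$ be the $2\times2$ covariance matrix of neighbouring pixel differences for the massless Gaussian field, given in Eq. (11).

**Theorem.** *Take any sequence of lattices, parameters and thermal states with $\ell\to\infty$ and $D\to\infty$, and any integers $1\le r\le r_h/2$.*

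*(i) If $v\to\infty$ and $D_0/v$ is bounded, then*

$$\nu(r)=(1+o(1))\,\frac{\sqrt{\det\Sigma_r}}{2\pi v}\,e^{-D_0/v}. \tag{2}$$

*(ii) If $D-D_*\to+\infty$, then $\nu(r)\to0$.*

*(iii) If $D-D_*\to-\infty$ and $mr\to\infty$, then $\nu(r)\to1/2$.*

Because the sequence is arbitrary, these limits are uniform in the propagation distance. The lattice may be arbitrarily large compared with the nonlinear length. The proof is given in Methods.

The total vortex number follows from $r=1$, where $v=\min(D,D_*)$ and $\det\Sigma_1=(\pi-1)/\pi^2$. For $T/T_*$ bounded away from zero,

$$\nu(1)=(1+o(1))\,\frac{2\sqrt{\pi-1}}{\pi\ln\ell^2}\times\begin{cases}T/T_*, & T\ge T_*,\\[2pt] \exp(1-T_*/T), & T\le T_*.\end{cases} \tag{3}$$

The two branches meet with equal slope, so the total count has no step. Bound pairs are present below the threshold, and their activation energy is the threshold temperature itself.

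The sizes of these pairs are described by Eq. (2). For $T<T_*$ and $r=\ell^s$ with $0\le s<1$, the exponential factor becomes $\exp[-(T_*/T-1)/(1-s)]$. Large pairs are therefore suppressed more strongly than small ones, and the factor sharpens into a step as $s\to1$. At the healing length, parts (ii) and (iii) show that the count per pixel jumps from $0$ to $1/2$, the value for independent phases.

We call vortices free if they reach half of this value at some resolution. Their density $n_{\rm free}$ is the largest value of $\nu(r)/r^2$ over those $r\le r_h/2$ for which $\nu(r)\ge1/4$, and is zero if there is no such $r$.

**Corollary.** *There are absolute constants $K,c,C>0$ such that, for $\ell,D\ge K$, every thermal state satisfies*

$$\begin{aligned} &n_{\rm free}=0 &&\text{if } D\ge D_*+K,\\ &c\,e^{-4\pi J\rho/T}\le n_{\rm free}\le C\,e^{-4\pi J\rho/T} &&\text{if } D\le D_*-K. \end{aligned} \tag{4}$$

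In the second case, $e^{-4\pi J\rho/T}$ is comparable to $\xi^{-2}$, with $\xi=1/m$. Equation (4) thus establishes both the step and the $\xi^{-2}$ law used in Ref. 3. For a large lattice, it places the step at

$$T=\frac{4\pi J\rho}{\ln(J^2/\gamma T)+O(1)} .$$

This is the logarithmic dependence that the experiment could not resolve. It agrees with the predicted BKT temperature[7,8] up to the additive constant.

Coherence changes at the same threshold. In each case of the theorem, the pixel intensity is

$$\langle|\Psi|^2\rangle=(1+o(1))(D_0+v). \tag{5}$$

In case (iii), $v\sim(\xi/r)^2$, so the root-mean-square field integrated over an area $\Omega=r^2$ grows as $\Omega^{1/2}$. This identifies $\xi$ as the coherence length. In case (ii), the integrated field grows as $\Omega$, up to a logarithm, out to the healing length.

Attractive interactions are reached through a standard symmetry[13]. For even $L$, the map $\psi_x\mapsto(-1)^{x_1+x_2}\bar\psi_x$ sends solutions with coupling $\gamma$ to solutions with coupling $-\gamma$. All the results therefore hold in a self-focusing lattice, at every $z$, if the input is staggered and the stagger is removed before counting. An unstaggered self-focusing beam is not covered.

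Condensation and BKT behaviour are governed by one formula. For $gL^2<1$, Eq. (1) gives the finite-size condensation temperature, $T_*\approx4\pi J\rho/\ln L^2$. For $gL^2>1$, it gives the BKT scale. Equations (2)–(4) keep the same form throughout, which is consistent with the common crossover reported in Ref. 3.

The results have definite limits. They are asymptotic, and no rate of convergence is claimed. The bounded window $|D-D_*|<K$, which should contain the essential singularity, is resolved for the total count but not for the free count. Nothing is proved far beyond the healing length, so algebraic decay at infinite distance does not follow. Inputs far from equilibrium, including those of Ref. 3, would also require a theory of relaxation. Equations (3) and (4) give the values to which such a beam must tend if it reaches one of the equilibrium states above.

## Methods

The proof writes any thermal state as Gaussian speckle plus a slowly varying field of nearly constant modulus. The vortex count then reduces to a Gaussian calculation of Kac-Rice type[10]. The split is the quasi-condensate picture of Popov[7]. We justify it with Talagrand's inequality[14] and with estimates modelled on those of Barashkov and Gubinelli[15].

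**Notation.** The site $x$ is chosen uniformly and independently of the field. The norm $\|f\|_p=\langle|f_x|^p\rangle^{1/p}$ averages over both site and ensemble. We always have $m\to0$, $mL\ge1$ and $\lambda:=g/m^2\le1$. Constants $C$ may change from line to line.

The kernel $q_\tau$ of $e^{\tau\Delta}$ on the torus obeys the standard bounds

$$q_\tau(y)\le\frac{C}{1+\tau+|y|^2}+\frac C{L^2},\qquad \sum_y|\nabla q_\tau(y)|\le C\tau^{-1/2},\qquad \sum_y|y|q_\tau(y)\le C\tau^{1/2}.$$

The covariance of $\eta$ is $G_y=\int_0^\infty e^{-m^2\tau}q_\tau(y)\,d\tau$, with $G_0=G(m)=D-D_0$. Hence

$$0\le G_y\le C+C\ln_+\frac1{m(1+|y|)},\qquad \sum_yG_y=m^{-2},\qquad \sum_y|y|G_y\le Cm^{-3}. \tag{6}$$

With $b_r(k)=r^{-2}\sum_{y\in[0,r)^2}e^{ik\cdot y}$, the pixel variance is $v=N^{-1}\sum_k|b_r(k)|^2/(\varepsilon_k+m^2)$. Parseval's identity gives $v\le(mr)^{-2}$. For $mr\le1$, splitting the sum at $|k|=1/r$ gives $4\pi v=\ln(mr)^{-2}+O(1)$.

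**Lemma 1.** *Let $\mathcal R$ be the relative entropy of a thermal state with respect to the law of $\eta$. There is a coupling $\phi=\eta+u$ such that*

$$\|\nabla u\|_2^2+m^2\|u\|_2^2\le\mathcal R/N .$$

*Moreover, if $\Pi$ projects onto the modes with $\varepsilon_k$ at most a given cutoff, then $(1-\Pi)\eta$ is independent of $\Pi\phi$.*

*Proof.* We use the one-dimensional form of Talagrand's inequality[14]. Let $a$ be a real variable with a density, and let $a'$ be its increasing rearrangement to the Gaussian density proportional to $e^{-\alpha t^2}$. Then $\alpha\langle(a-a')^2\rangle$ is at most the relative entropy of the law of $a$ with respect to that Gaussian.

List the real and imaginary parts $a_1,a_2,\dots$ of the unitary Fourier coefficients of $\phi$ in order of increasing $\varepsilon_k$. Conditionally on $a_1,\dots,a_{j-1}$, rearrange $a_j$ to a Gaussian $a_j'$ with $\alpha=\varepsilon_k+m^2$. Each $a_j'$ is independent of $a_1,\dots,a_{j-1}$, and these determine all earlier $a_i'$. The $a_j'$ are therefore the coefficients of a field distributed as $\eta$, with the stated independence. Summing the conditional inequalities and using the chain rule for relative entropy gives the bound. ∎

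Write

$$U=\|u\|_2,\qquad A=\|u\|_4,\qquad B=\|\nabla u\|_2/m,\qquad M^2=U^2+B^2 .$$

**Lemma 2.** *Let $w$ be one of $\eta$, $\eta^2$, $|\eta|^2-G_0$ and $(|\eta|^2-2G_0)\eta$. Let $u$ be any random field, and let $f$ be a product of $j\in\{1,2,3\}$ factors $u$ or $\bar u$. Then*

$$\Big\langle\Big|N^{-1}\sum_yw_yf_y\Big|\Big\rangle\le CA^{j-1/2}M^{1/2}.$$

*For $j=1$, $A$ may be replaced by $U$.*

*Proof.* Write $w^\tau=e^{\tau\Delta}w$, and likewise $f^\tau$. For $\tau\le m^{-2}$, put $l_\tau=1+\ln(1/m^2\tau)$.

By Wick's theorem, the covariance of $w$ is at most $2G_y^n$ for some $n\le3$. Thus $\|w^\tau\|_2^2\le2\sum_yq_{2\tau}(y)G_y^n$. Splitting this sum at $|y|=\sqrt\tau$ and using Eq. (6) bounds it by $Cl_\tau^3$. All $L^p$ norms of Gaussian polynomials of bounded degree are comparable[16], so

$$\|w^\tau\|_8\le Cl_\tau^{3/2},\qquad \|\nabla w^\tau\|_8\le C\tau^{-1/2}l_\tau^{3/2}.$$

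For $f$, Hölder's inequality gives $\|f\|_{8/7}\le A^{j-1/2}U^{1/2}$, together with

$$\|\nabla f^\tau\|_{4/j}\le C\tau^{-1/2}A^j,\qquad \|\nabla f^\tau\|_{4/(j+1)}\le\|\nabla f\|_{4/(j+1)}\le CA^{j-1}mB .$$

The geometric mean of these two bounds controls the norm with exponent $8/(2j+1)\ge8/7$. Therefore

$$\|\nabla f^\tau\|_{8/7}\le C\tau^{-1/4}A^{j-1/2}(mB)^{1/2}.$$

Now apply Hölder's inequality to the identity

$$\sum fw=\sum f\,w^{1/m^2}+2\int_0^{1/(2m^2)}\sum\nabla f^\tau\cdot\nabla w^\tau\,d\tau .$$

Since $\int_0^{1/m^2}\tau^{-3/4}l_\tau^{3/2}d\tau=Cm^{-1/2}$, the claim follows. For $j=1$, the same argument works with $L^2$ norms throughout. ∎

**Lemma 3.** *For every thermal state, $M\le C(1+D_0)$ and $U^2\le C(1+D_0)$. If $D_0=0$, then $M^2\le C\lambda^{7/5}$. If $D_0\to\infty$, then*

$$U^2\sim D_0,\qquad \|\nabla u\|_2^2=o(D_0/r_h^2),\qquad |u_x|^2/D_0\to1\ \text{in probability}. \tag{7}$$

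*Proof.* Let $W(\phi)=|\phi|^4-4G_0|\phi|^2+2G_0^2$. Up to terms fixed by the mean power,

$$F/N=\mathcal R/N+\tfrac g2\langle W(\phi_x)\rangle .$$

For the beam, the right side equals $m^2D_0+\frac g2D_0^2$. For a general thermal state, expand

$$\begin{aligned}W(\eta+u)={}&W(\eta)+4\,\mathrm{Re}\big[\bar u(|\eta|^2-2G_0)\eta\big]+4|u|^2(|\eta|^2-G_0)\\&+2\,\mathrm{Re}\big[\bar u^2\eta^2\big]+4\,\mathrm{Re}\big[|u|^2\bar u\eta\big]+|u|^4 .\end{aligned}$$

The first term has mean zero, and Lemma 2 bounds the four mixed terms. Combining the free-energy condition with Lemma 1 and dividing by $m^2$ gives

$$M^2+\tfrac\lambda2A^4\le D_0+\tfrac\lambda2D_0^2+C\lambda\,(A^{1/2}+A^{5/2})M^{1/2}. \tag{8}$$

By Young's inequality, the last term is at most $\frac\lambda4A^4+C\lambda(M^{4/7}+M^{4/3})$. With $E=D_0+\lambda D_0^2$, it follows that

$$M^2+\lambda A^4\le C(1+E). \tag{9}$$

In particular, $M\le C(1+D_0)$. If $D_0=0$, then $M$ is bounded, so $M^2\le C\lambda M^{4/7}$, which is $M^2\le C\lambda^{7/5}$.

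The mean power is $D=G_0+U^2+2\,\mathrm{Re}\langle\bar u_x\eta_x\rangle$. Lemma 2 then gives $|U^2-D_0|\le CU^{1/2}M^{1/2}$, and hence $U^2\le C(1+D_0)$.

Now let $D_0\to\infty$. The last estimate becomes $U^2=D_0+O(D_0^{3/4})$. By Eq. (9) and $\lambda\le1$, the last term of Eq. (8) is $O(E^{7/8})$. Subtracting $U^2+\frac\lambda2U^4$ from Eq. (8) leaves

$$B^2+\tfrac\lambda2\,(A^4-U^4)=o(E). \tag{10}$$

Both terms on the left are non-negative. Since $m^2E=D_0/r_h^2$, this proves the gradient bound.

For the last claim, we may pass to a subsequence and treat two cases.

If $\lambda D_0$ is bounded below, Eq. (10) shows that $\mathrm{Var}\,|u_x|^2=A^4-U^4=o(D_0^2)$, which suffices.

If $\lambda D_0\to0$, then $gL^2<1$, $m=1/L$ and $B^2=o(D_0)$. By the Poincaré inequality, $u$ differs from its spatial mean by $o(\sqrt{D_0})$ in $\|\cdot\|_2$. For the beam, the variance of $N^{-1}\sum|\phi|^2$ is

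$$\frac{2D_0}{m^2N}+N^{-2}\sum_k(\varepsilon_k+m^2)^{-2}\le C(1+D_0).$$

The third condition on thermal states transfers this bound to $\phi$, and the same formula with $D_0=0$ applies to $\eta$. Lemma 2 bounds the cross term $N^{-1}\sum\bar u\eta$ by $O(D_0^{3/4})$ in mean. Thus $N^{-1}\sum|u|^2=D_0+o(D_0)$ in probability. Since $u$ is close to its spatial mean, the same holds for $|u_x|^2$. ∎

**Proof of (i).** Constants may now depend on the bound for $D_0/v$. Since $v\to\infty$, we have $mr=O(e^{-2\pi v})$. Choose $R=1/(mv^3)$, so that $r/R$ is smaller than any power of $1/v$. Let $\Pi$ project onto $\varepsilon_k\le R^{-2}$, and write

$$\phi=X+Y+e,\qquad X=\Pi\phi,\quad Y=(1-\Pi)\eta,\quad e=(1-\Pi)u .$$

By Lemma 1, $Y$ is independent of $X$. Lemma 3 and a direct mode sum give

$$\|e\|_2\le R\|\nabla u\|_2\le mRM\le Cv^{-2},\qquad \|\Pi\eta\|_2^2=O(\ln v).$$

Since $X=u+\Pi\eta-e$, it follows that $\|X\|_2^2\le Cv$ and that $(|X_x|^2-D_0)/v\to0$ in probability. The latter uses Eq. (7) when $D_0\to\infty$, and the bound on $U$ when $D_0$ is bounded.

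Also, $\|\nabla X\|_2\le\|X\|_2/R$. Pixel averages of $X$ within distance $2r$ of $x$ therefore differ from $X_x$ by $O(r\sqrt v/R)=o(v^{-2})$ in $\|\cdot\|_2$. The values of $\Psi$ at $x$, $x+re_1$ and $x+re_2$ thus have the form

$$X_x+Y_i+\delta_i,\qquad i=0,1,2,$$

where the $Y_i$ are pixel averages of $Y$ and $\|\delta_i\|_2\le Cv^{-2}$. By Chebyshev's inequality, all $|\delta_i|\le1/v$, except with probability $O(v^{-2})$.

The variable $Y_0$ has variance $v-O(\ln v)$. The differences $\zeta_i=Y_i-Y_0$, for $i=1,2$, have covariance $\Sigma_r+o(1)$, where

$$(\Sigma_r)_{ij}=\int_{[-\pi,\pi]^2}\frac{d^2k}{(2\pi)^2}\,|b_r(k)|^2\,\frac{\mathrm{Re}\big[(e^{irk_i}-1)(e^{-irk_j}-1)\big]}{\varepsilon_k}. \tag{11}$$

To see this, rescale to $\kappa=rk$. The integrands are equicontinuous away from $\kappa=0$ and bounded by $C(1+\kappa_1^2)^{-1}(1+\kappa_2^2)^{-1}$. The mesh $2\pi r/L$ and the cutoff $r/R$ tend to zero, as does the relative mass correction, which is at most $m^2R^2$. The same bound shows that $\Sigma_r$ is bounded uniformly in $r$. Restricting the integral to $|\kappa|\le1$ shows that it is uniformly positive definite.

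Stationarity gives $\langle Y_0\bar\zeta_i\rangle=-\frac12\langle|\zeta_i|^2\rangle$. Conditionally on $X$, $x$ and $\zeta$, the variable $Y_0$ is therefore Gaussian, with mean $O(|\zeta|)$ and variance $v(1+o(1))$. The density of $X_x+Y_0$ is at most $C/v$ everywhere. Within distance $|\zeta|$ of the origin, it equals

$$\frac1{\pi v}\Big[e^{-|X_x|^2/v}+o(1)+O\big(|\zeta|/\sqrt v\big)\Big],$$

uniformly in $X_x$.

Without the errors $\delta_i$, a vortex occurs exactly when $-(X_x+Y_0)$ lies in the triangle with vertices $0,\zeta_1,\zeta_2$. For independent standard complex Gaussians $w_1,w_2$, we have $\langle|\mathrm{Im}\,\bar w_1w_2|\rangle=1/2$. The mean area of the triangle is consequently

$$\tfrac12\langle|\mathrm{Im}\,\bar\zeta_1\zeta_2|\rangle=\tfrac14\sqrt{\det\Sigma_r}+o(1).$$

Integrating the density over the triangle and using bounded convergence in $X_x$ gives the probability

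$$\frac{\sqrt{\det\Sigma_r}}{4\pi v}\big[e^{-D_0/v}+o(1)\big].$$

Errors of size at most $1/v$ matter only if the point lies within $1/v$ of the boundary of the triangle. That region has area $O((1+|\zeta|)/v)$, and so probability $O(v^{-2})$. The second triangle of the square is treated identically. Adding the two proves Eq. (2), because $e^{-D_0/v}$ is bounded below.

For $r=1$, the mean-square difference of the massless field between two sites is their effective resistance. This is $1/2$ for neighbours and $2/\pi$ across a diagonal[17]. So $\Sigma_1$ has diagonal entries $1/2$ and off-diagonal entries $1/2-1/\pi$. Its determinant is $(\pi-1)/\pi^2$, which gives Eq. (3).

**Proof of (ii).** Here $D_0\to\infty$. Passing to a subsequence, either $D_0/v$ is bounded or $v=o(D_0)$. In the first case, $v\to\infty$, and part (i) gives $\nu(r)=O(1/v)\to0$.

In the second case, the pixel averages of $\eta$ are $o(\sqrt{D_0})$ in $\|\cdot\|_2$. By Eq. (7), those of $u$ differ from $u_x$ by at most $Cr\|\nabla u\|_2=o(\sqrt{D_0})$. With probability tending to one, all four values of $\Psi$ lie within $\frac12\sqrt{D_0}$ of $u_x$, while $|u_x|>\frac34\sqrt{D_0}$. Neither triangle can then enclose the origin.

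**Proof of (iii).** Now $D_0=0$ and $m\ell\to\infty$. A displacement $y$ moves at most $2r|y|$ sites out of a pixel. By Eq. (6),

$$v=(mr)^{-2}+O\big((mr)^{-3}\big),$$

and disjoint pixel averages of $\eta$ have covariance $O((mr)^{-3})=o(v)$.

Since $\lambda\le(m\ell)^{-2}$ and $r\le\ell$, Lemma 3 gives $U^2\le C(m\ell)^{-14/5}=o(v)$. The three values of $\Psi/\sqrt v$ on either triangle therefore converge in law to independent standard complex Gaussians. Three independent symmetric points in general position enclose the origin with probability $1/4$, because exactly two of their eight sign choices do so[18]. The boundary of this event has probability zero, so $\nu(r)\to1/2$.

**Proof of the Corollary.** If the first line of Eq. (4) failed for every $K$, the counterexamples would form a sequence contradicting (ii).

The same argument, applied to (i) and (iii), gives a constant $K_1$ with the following property. Whenever $\ell$, $D$ and $D_*-D$ all exceed $K_1$,

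$$\nu(r)<\tfrac14\ \text{ for } mr\le1/K_1,\qquad \nu(r)>\tfrac14\ \text{ for } K_1/m\le r\le\ell/2 .$$

The quantity $m\ell$ is comparable to $e^{2\pi(D_*-D)}$. For $K$ large, the second range therefore contains $r=\lceil K_1/m\rceil$, which gives $n_{\rm free}\ge cm^2$. The first inequality and $\nu\le2$ give $n_{\rm free}\le Cm^2$. Finally, $4\pi D=4\pi G(m)=\ln m^{-2}+O(1)$.

**Proof of Eq. (5).** In case (iii), and in case (i) with $D_0$ bounded, we have $U^2=o(v)$, and the claim is immediate. Otherwise, we may assume $D_0\to\infty$. By Eq. (7), the pixel average of $u$ has mean square $D_0(1+o(1))$. Its cross term with the pixel average of $\eta$ is $O(D_0^{3/4})$, by Lemma 2 applied to the twice-averaged field $u$.
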